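# A short proof of the SINR deterministic equivalent for regularized zero-forcing with distributed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, de Kerret, Gesbert and Gresset found a deterministic equivalent for the SINR of regularized zero-forcing when each cooperating transmitter uses its own channel estimate. We give a short proof of their theorem. It rests on one exact identity for the change in the product of two precoders when a user is added. This identity gives both the interference and the equation for the cross terms between transmitters. The only probabilistic tools cited are two textbook inequalities, and no random matrix limit theorem is assumed. The proof also removes one of the two original assumptions and gives a rate of convergence.

## 1. Previous results and what is new

Wagner, Couillet, Debbah and Slock [2] found the deterministic equivalent of the signal-to-interference-plus-noise ratio (SINR) when all antennas share one channel estimate. Transmitter-dependent estimates with isotropic channels were treated in [3] (independent errors) and [4] (correlated errors). The general result, with an arbitrary covariance matrix for each user, is Theorem 2 of Li, de Kerret, Gesbert and Gresset [1]. Our numbering and comparisons refer to the arXiv version of [1].

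We know of no other proof of the general result. The difficulty is a product of the resolvents of two different, correlated matrices. The recent quantitative results of Louart [5] treat one resolvent, or two copies of the same one. The main results of Morisset, Durmus and Hardy [6] allow correlated pairs of samples, but pool them in a single resolvent.

The proof in [1] expands resolvents and, for the interference, splits each estimate into channel plus error inside them. We instead update the precoders themselves, by the identity (9) below, and substitute the update into their normal equations.

| Task | In [1] | Here |
|---|---|---|
| One resolvent | Imported (Theorem 1) | Expectation of (10) |
| Cross term of two transmitters | Lemma 8: nested expansion into $Z_1,\dots,Z_5$ | Expectation of (11), by the same calculation |
| Interference | Perturbation Lemmas 7 and 9, then five terms $A,\dots,E$ | Read off from (9) |
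| Passing from approximate to exact cross-term equations | Not addressed | Cauchy–Schwarz (Lemma 2) |

Only the first of the five interference terms is computed in [1]. For the isotropic case, [3] computes all five and combines them by computer algebra.

The main contribution is the simpler proof. It also gives three improvements:

- Assumption 2 of [1], an almost sure bound on the norms of the random Gram matrices, is not needed.
- The linear system defining the cross terms is shown to be uniquely and stably solvable.
- The error is almost surely $o(M^{-\eta})$ for every $\eta<1/4$, where $M$ is the number of antennas.

The individual tools are classical. The update (8) is the Sherman–Morrison formula in its recursive least squares form [7], and (9) resembles the cross-covariance recursion for two Kalman filters [8]. Proving concentration and then computing expectations by leaving out one column follows [9, 10]. The weights in Lemma 2 are in the spirit of the stable semi-metric of Louart and Couillet [11].

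## 2. The theorem

Write $\tau(A)=M^{-1}\operatorname{tr}A$, and $\|A\|$ for the spectral norm.

### Model

There are $n$ transmitters with $M/n$ antennas each, and $K$ users. Let $\Pi_j$ be the coordinate projection onto the antennas of transmitter $j$. The number $n$, the power $P>0$ and the regularizers $\alpha_1,\dots,\alpha_n>0$ are fixed, and $M\to\infty$ with $K/M$ bounded. The deterministic covariance matrices $\Theta_k\succeq0$ satisfy $\|\Theta_k\|\le\theta$ for a constant $\theta$. This is Assumption 1 of [1].

The channel of user $k$ is $h_k=\sqrt M\,x_k^0$, and its estimate at transmitter $j$ is $\sqrt M\,x_k^j$, where
$$
x_k^0=\Theta_k^{1/2}z_k,\qquad
x_k^j=\Theta_k^{1/2}\Big(\sqrt{1-(\sigma_k^{(j)})^2}\;z_k+\sigma_k^{(j)}q_k^j\Big).\tag{1}
$$
The errors satisfy $q_k^i=\rho_k^{ij}q_k^j+\sqrt{1-(\rho_k^{ij})^2}\,e_k^{ij}$. Here $\sigma_k^{(j)},\rho_k^{ij}\in[0,1]$ and $\rho_k^{jj}=1$.

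Each of $z_k,q_k^j,e_k^{ij}$ has i.i.d. complex entries with mean $0$, variance $1/M$ and eighth moment at most $\nu/M^4$. The vector $q_k^j$ is independent of $z_k$, and is independent of $e_k^{ij}$. Different users are independent.

Put $\sigma_k^{(0)}=0$, and for $a,b\in\{0,\dots,n\}$ define
$$
r_k^{ab}=r_k^{ba}=\sqrt{1-(\sigma_k^{(a)})^2}\sqrt{1-(\sigma_k^{(b)})^2}+\rho_k^{ab}\sigma_k^{(a)}\sigma_k^{(b)}\in[0,1].
$$
The last term is zero if $a=0$ or $b=0$.

For $1\le i,j\le n$, let
$$
X_j=[x_1^j,\dots,x_K^j],\quad Q_j=(\alpha_jI+X_jX_j^*)^{-1},\quad W_j=Q_jX_j,\quad S_{ij}=W_iW_j^*.
$$
Given power scalings $\mu_j>0$, put $\hat g_j=\mu_j\sqrt{P/\tau(S_{jj})}$. The precoder of [1] and its SINR are
$$
V=[v_1,\dots,v_K]=\frac1{\sqrt M}\sum_j\hat g_j\Pi_jW_j,\qquad
\mathrm{SINR}_k=\frac{|h_k^*v_k|^2}{1+\sum_{\ell\ne k}|h_k^*v_\ell|^2}.\tag{2}
$$

### Deterministic quantities

Define numbers $m_k^j\ge0$, matrices $T_j$ and linear functionals $\Gamma_{ij}$ by
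$$
m_k^j=\tau(\Theta_kT_j),\qquad T_j=\Big(\alpha_jI+\frac1M\sum_k\frac{\Theta_k}{1+m_k^j}\Big)^{-1},\tag{3}
$$
$$
\Gamma_{ij}(A)=\frac1M\sum_k\frac{r_k^{ij}\big(1+r_k^{ij}\,\Gamma_{ij}(\Theta_k)\big)}{(1+m_k^i)(1+m_k^j)}\;\tau(AT_i\Theta_kT_j).\tag{4}
$$
These are $m_k^{(j)}$, $\mathbf Q_o^{(j)}$ and $\Gamma^o_{i,j}$ in [1]. For a given user $k$, put
$$
g_j=\mu_j\sqrt{\frac{P}{\Gamma_{jj}(I)}},\qquad
\Phi_{j,k}=\tau(\Theta_k\Pi_jT_j),\qquad
s_j=\frac{r_k^{0j}\,\Phi_{j,k}}{1+m_k^j},
$$
and
$$
\mathrm{SINR}_k^o=\frac{\big|\sum_jg_js_j\big|^2}{1+I_k^o},\tag{5}
$$
$$
I_k^o=\operatorname{Re}\sum_{i,j}g_ig_j\Big[\Gamma_{ij}(\Pi_j\Theta_k\Pi_i)-2r_k^{0j}\,\overline{s_j}\,\Gamma_{ij}(\Theta_k\Pi_i)+r_k^{ij}s_i\overline{s_j}\,\Gamma_{ij}(\Theta_k)\Big].\tag{6}
$$

**Theorem.** *Equations (3) and (4) have unique solutions. Suppose that the normalization is nondegenerate:*
$$
\liminf_M\Gamma_{jj}(I)>0\quad\text{and}\quad\limsup_M\mu_j<\infty\qquad\text{for all }j.\tag{N}
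$$
*Then for every deterministic sequence of users $k=k(M)$ and every $0\le\eta<1/4$,*
$$
\mathrm{SINR}_k-\mathrm{SINR}_k^o=o(M^{-\eta})\quad\text{almost surely.}
$$
*Moreover, $\operatorname{tr}VV^*\to P$ almost surely if*
$$
\sum_j\mu_j^2\,\frac{\Gamma_{jj}(\Pi_j)}{\Gamma_{jj}(I)}=1.\tag{7}
$$

This is Theorem 2 of [1], with two points made explicit.

1. Condition (N) is used tacitly in [1], when $\mu_j/\sqrt{\Psi^{(j)}}$ is replaced by $\mu_j/\sqrt{\Gamma^o_{j,j}(I)}$. The conclusion can fail if either half of (N) is dropped.
2. The statement in [1] takes $\Phi_{j,k}$ and $I_k^o$ to be real. When they are, (5) and (6) are exactly its formulas. Indeed, in its notation, $(r_k^{0j})^2=c_{0,k}^{(j)}$ and $r_k^{0i}r_k^{0j}r_k^{ij}=c_{0,k}^{(i)}c_{0,k}^{(j)}+\rho_k^{ij}c_{2,k}^{(i)}c_{2,k}^{(j)}$. For general complex covariances, conjugates are needed.

Section 4 gives examples for both points.

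## 3. Proof

For scalars, write $\xi\approx\zeta$ if $\|\xi-\zeta\|_{L^4}\le CM^{-1/2}$. The letters $A,B$ denote deterministic matrices of bounded norm. Constants depend only on that bound and on $n,\theta,\nu,\sup K/M$ and the $\alpha_j$. In particular, all estimates are uniform in the user indices.

When a pair $(i,j)$ is fixed, unprimed symbols refer to transmitter $i$ and primed symbols to transmitter $j$. We then write $S=WW'^*$ and $r_k=r_k^{ij}$. The case $i=j$ is allowed.

### 3.1 Adding one user

A subscript $[k]$ means that the vectors of user $k$ are replaced by zero. Since $WW^*=Q-\alpha Q^2\preceq Q$, we always have $\|Q\|\le1/\alpha$ and $\|W\|^2\le1/\alpha$. Thus $Q,S,Q_{[k]},S_{[k]}$ have deterministically bounded norms.

Let $w_k=Qx_k$ be the $k$th column of $W$, and let $d_k=(1+x_k^*Q_{[k]}x_k)^{-1}$. The identity $Q_{[k]}-Q=Qx_kx_k^*Q_{[k]}$ gives, in turn,
$$
Q=(I-w_kx_k^*)Q_{[k]},\qquad w_k=d_kQ_{[k]}x_k,\qquad x_k^*w_k=1-d_k.\tag{8}
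$$
So adding user $k$ multiplies every other column of $W$ by the same matrix $I-w_kx_k^*$. Therefore
$$
\boxed{\;S-w_kw_k'^*=\sum_{\ell\ne k}w_\ell w_\ell'^*=(I-w_kx_k^*)\,S_{[k]}\,(I-x_k'w_k'^*).\;}\tag{9}
$$

Multiplying (8) and (9) on the left by $x_k^*$ gives
$$
x_k^*Q=d_kx_k^*Q_{[k]},\qquad
x_k^*S=w_k'^*+d_kx_k^*S_{[k]}-d_k\big(1+x_k^*S_{[k]}x_k'\big)w_k'^*.
$$
Substitute these into the normal equations $(\alpha I+\sum_kx_kx_k^*)Q=I$ and $(\alpha I+\sum_kx_kx_k^*)S=\sum_kx_kw_k'^*$. We obtain two exact identities whose left sides have the same form:
$$
\alpha Q+\sum_kd_kx_kx_k^*Q_{[k]}=I,\tag{10}
$$
$$
\alpha S+\sum_kd_kx_kx_k^*S_{[k]}=\sum_kd_kd_k'\big(1+x_k^*S_{[k]}x_k'\big)\,x_kx_k'^*Q'_{[k]}.\tag{11}
$$
Their expectations will give (3) and (4).

### 3.2 Concentration

We use two standard inequalities.

- **Quadratic forms** [12, Lemma B.26 with $p=4$]. Let $y$ have independent complex entries with mean $0$, variance $1$ and eighth moments at most $\nu$. For deterministic $D$, we have $\mathbb E|y^*Dy-\operatorname{tr}D|^4\le C_\nu(\operatorname{tr}DD^*)^2$.
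- **Bounded differences** [13]. Let $f$ be a real function of $K$ independent arguments that changes by at most $c$ when one argument changes. Then $\mathbb P(|f-\mathbb Ef|\ge t)\le2e^{-2t^2/(Kc^2)}$. Hence $\|f-\mathbb Ef\|_{L^4}\le Cc\sqrt K$.

**Lemma 1.** *Let $F$ be one of the matrices $Q_j$ or $S_{ij}$, and let $a,b\in\{0,\dots,n\}$. Then*
$$
\tau(AF_{[k]})\approx\tau(AF)\approx\tau(A\,\mathbb EF),\qquad
x_k^{a*}AF_{[k]}Bx_k^b\approx r_k^{ab}\,\tau(B\Theta_kA\,\mathbb EF).
$$

*Proof.* By (8) and (9), $F-F_{[k]}$ has rank at most two. Its norm is bounded, so $|\tau(AF)-\tau(AF_{[k]})|\le C/M$. As $F_{[k]}$ does not involve user $k$, changing that user changes $\tau(AF)$ by at most $2C/M$. Bounded differences, applied to the real and imaginary parts, proves the first claim.

Now condition on all users except $k$, and put $D=\Theta_k^{1/2}AF_{[k]}B\Theta_k^{1/2}$. Since $\operatorname{tr}DD^*\le CM$, the quadratic form inequality gives $u^*Du\approx\tau(D)$ for each $u$ among $z_k,q_k^j,e_k^{ij}$. For two independent such vectors $u,v$, it gives $u^*Dv\approx0$: apply it to the stacked vector and the matrix $\left(\begin{smallmatrix}0&D\\0&0\end{smallmatrix}\right)$. In particular, $q_k^{i*}Dq_k^j\approx\rho_k^{ij}\tau(D)$.

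Expanding (1) yields $x_k^{a*}AF_{[k]}Bx_k^b\approx r_k^{ab}\tau(D)$. Finally, apply the first claim to $\tau(D)=\tau(B\Theta_kAF_{[k]})$. ∎

### 3.3 Stability

Let $L=\theta/\min_j\alpha_j$. For $m\in[0,\infty)^K$ and $\alpha\in\{\alpha_1,\dots,\alpha_n\}$, put
$$
T_\alpha(m)=\Big(\alpha I+\frac1M\sum_k\frac{\Theta_k}{1+m_k}\Big)^{-1}.
$$
Then $\tau(\Theta_\ell T_\alpha(m))\in[0,L]$, and
$$
T_\alpha(m')-T_\alpha(m)=\frac1M\sum_k\frac{T_\alpha(m)\,\Theta_k\,T_\alpha(m')}{(1+m_k)(1+m_k')}\,(m_k'-m_k).\tag{12}
$$
Equations (4) and (12) have the same kind of kernel, so one estimate handles both.

**Lemma 2.** *Let $m,m'\in[0,L]^K$, $T=T_\alpha(m)$ and $T'=T_{\alpha'}(m')$. Assume that $\tau(\Theta_\ell T)\le m_\ell+\frac12$ and $\tau(\Theta_\ell T')\le m_\ell'+\frac12$ for all $\ell$. If $u\in\mathbb C^K$ and $\varepsilon\ge0$ satisfy*
$$
|u_\ell|\le\varepsilon+\frac1M\sum_k\frac{|\tau(\Theta_\ell T\Theta_kT')|}{(1+m_k)(1+m_k')}\,|u_k|\qquad\text{for all }\ell,\tag{13}
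$$
*then $\max_\ell|u_\ell|\le2(1+L)^2\varepsilon$.*

*Proof.* Put $p_k=\sqrt{(1+m_k)(1+m_k')}\in[1,1+L]$ and $\kappa=1-\frac1{2(1+L)}$. Fix $\ell$, let $Y_k=\Theta_\ell^{1/2}T\Theta_k^{1/2}/\sqrt{1+m_k}$, and define $Y_k'$ likewise. Then
$$
\frac1M\sum_k\tau(Y_kY_k^*)=\tau\big(\Theta_\ell(T-\alpha T^2)\big)\le m_\ell+\tfrac12\le\kappa(1+m_\ell),
$$
and the same holds with primes. By Cauchy–Schwarz,
$$
\frac1M\sum_k\frac{|\tau(\Theta_\ell T\Theta_kT')|}{p_k}=\frac1M\sum_k|\tau(Y_kY_k'^*)|\le\kappa p_\ell.
$$
So (13) shows that $U=\max_k|u_k|/p_k$ satisfies $U\le\varepsilon+\kappa U$. Thus $U\le2(1+L)\varepsilon$, and the claim follows. ∎

This proves the first assertion of the theorem. System (3) has a solution by Brouwer's theorem on $[0,L]^K$. By (12), the difference of two solutions satisfies (13) with $\varepsilon=0$, so it vanishes.

Taking $A=\Theta_1,\dots,\Theta_K$ in (4) gives a square linear system for the numbers $\Gamma_{ij}(\Theta_k)$. Since $r_k^2\le1$, every solution of the homogeneous system satisfies (13) with $\varepsilon=0$. The system is therefore invertible, and (4) determines $\Gamma_{ij}(A)$ for all $A$.

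### 3.4 Expectations

**Lemma 3.** *We have*
$$
d_k^j\approx\frac1{1+m_k^j},\qquad\tau(A\,\mathbb EQ_j)\approx\tau(AT_j),\qquad\tau(A\,\mathbb ES_{ij})\approx\Gamma_{ij}(A).
$$

*Proof.* We use the following consequence of Hölder's inequality. If at most four random variables satisfy $\xi_t\approx c_t$, with bounded deterministic $c_t$, then $\mathbb E\prod_t\xi_t\approx\prod_tc_t$.

Fix $(i,j)$, and let $m,T,m',T'$ be the corresponding solutions of (3). Put $\tilde m_k=\tau(\Theta_k\mathbb EQ)\in[0,L]$ and $\tilde T=T_\alpha(\tilde m)$. The map $t\mapsto1/(1+t)$ is Lipschitz on $[0,\infty)$, so Lemma 1 gives $d_k\approx1/(1+\tilde m_k)$.

Multiply (10) and (11) on the left by $A\tilde T$ and apply $\mathbb E\tau$. With $F=Q$ or $F=S$, Lemma 1 shows that the left side becomes
$$
\begin{aligned}
&\alpha\,\tau(A\tilde T\,\mathbb EF)+\frac1M\sum_k\mathbb E\big[d_k\,x_k^*F_{[k]}A\tilde Tx_k\big]\\
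&\qquad\approx\tau\Big(A\tilde T\Big(\alpha I+\frac1M\sum_k\frac{\Theta_k}{1+\tilde m_k}\Big)\mathbb EF\Big)=\tau(A\,\mathbb EF).
\end{aligned}
$$

Thus (10) gives $\tau(A\,\mathbb EQ)\approx\tau(A\tilde T)$. In particular $\tilde m_\ell\approx\tau(\Theta_\ell\tilde T)$, so Lemma 2 applies to the pair $m,\tilde m$ for large $M$. By (3) and (12), the vector $u=\tilde m-m$ satisfies (13) for this pair with $\varepsilon=CM^{-1/2}$. Hence $\tilde m_k\approx m_k$, and then $\|\tilde T-T\|\le CM^{-1/2}$ by (12). This proves the first two claims for every transmitter.

Using these claims and Lemma 1, identity (11) gives
$$
\begin{aligned}
\tau(A\,\mathbb ES)&\approx\frac1M\sum_k\mathbb E\Big[d_k\,d_k'\,\big(1+x_k^*S_{[k]}x_k'\big)\big(x_k'^*Q'_{[k]}A\tilde Tx_k\big)\Big]\\
&\approx\frac1M\sum_k\frac{r_k\big(1+r_k\,\tau(\Theta_k\mathbb ES)\big)}{(1+m_k)(1+m_k')}\;\tau(AT\Theta_kT').
\end{aligned}
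$$
This is (4) up to $O(M^{-1/2})$. So the difference $\Delta(A)=\tau(A\,\mathbb ES)-\Gamma_{ij}(A)$ satisfies
$$
\Delta(A)\approx\frac1M\sum_k\frac{r_k^2\,\tau(AT\Theta_kT')}{(1+m_k)(1+m_k')}\,\Delta(\Theta_k).
$$
Take $A=\Theta_\ell$ and apply Lemma 2 to get $\Delta(\Theta_\ell)\approx0$, uniformly in $\ell$. The same display then gives $\Delta(A)\approx0$ for general $A$. ∎

### 3.5 The SINR

Fix $k$, write $x^a=x_k^a$, and put
$$
\hat s_j=x^{0*}\Pi_jw_k^j=d_k^j\,x^{0*}\Pi_jQ_{j,[k]}x^j.
$$
By (2), $h_k^*v_\ell=\sum_j\hat g_j\,x^{0*}\Pi_jw_\ell^j$. So the signal amplitude is $h_k^*v_k=\sum_j\hat g_j\hat s_j$. By (9), the interference is exactly
$$
\begin{aligned}
I_k&=\sum_{\ell\ne k}|h_k^*v_\ell|^2
=\sum_{i,j}\hat g_i\hat g_j\,\big(x^{0*}\Pi_i-\hat s_ix^{i*}\big)\,S_{ij,[k]}\,\big(\Pi_jx^0-\overline{\hat s_j}\,x^j\big)\\
&=\operatorname{Re}\sum_{i,j}\hat g_i\hat g_j\Big[x^{0*}\Pi_iS_{ij,[k]}\Pi_jx^0-2\,\overline{\hat s_j}\,x^{0*}\Pi_iS_{ij,[k]}x^j+\hat s_i\overline{\hat s_j}\,x^{i*}S_{ij,[k]}x^j\Big].
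\end{aligned}\tag{14}
$$
The last step uses $S_{ij,[k]}^*=S_{ji,[k]}$, which makes the two mixed sums complex conjugates.

Lemmas 1 and 3 evaluate every ingredient:
$$
\begin{aligned}
d_k^j&\approx(1+m_k^j)^{-1},&\qquad x^{0*}\Pi_iS_{ij,[k]}\Pi_jx^0&\approx\Gamma_{ij}(\Pi_j\Theta_k\Pi_i),\\
x^{0*}\Pi_jQ_{j,[k]}x^j&\approx r_k^{0j}\,\Phi_{j,k},&x^{0*}\Pi_iS_{ij,[k]}x^j&\approx r_k^{0j}\,\Gamma_{ij}(\Theta_k\Pi_i),\\
\tau(S_{jj})&\approx\Gamma_{jj}(I),&x^{i*}S_{ij,[k]}x^j&\approx r_k^{ij}\,\Gamma_{ij}(\Theta_k).
\end{aligned}
$$
The number of these relations is fixed. Their right sides are bounded, by Lemma 3 and the bound on $\|S_{ij}\|$.

If $\xi\approx\zeta$ and $\eta<1/4$, then
$$
\mathbb E\sum_M|M^\eta(\xi-\zeta)|^4\le C\sum_MM^{4\eta-2}<\infty.
$$
So each relation holds almost surely with error $o(M^{-\eta})$. It follows that $\hat s_j-s_j$ and, by (N), $\hat g_j-g_j$ are almost surely $o(M^{-\eta})$, with $s_j$ and $g_j$ bounded. Comparing (14) with (6), we get almost surely
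$$
|h_k^*v_k|^2=\Big|\sum_jg_js_j\Big|^2+o(M^{-\eta}),\qquad I_k=I_k^o+o(M^{-\eta}).
$$
Since $I_k\ge0$, we have $1+I_k^o\ge\frac12$ for large $M$. Dividing proves the SINR claim.

Finally, the same lemmas give
$$
\operatorname{tr}VV^*=\sum_j\hat g_j^2\,\tau(\Pi_jS_{jj})=\sum_jg_j^2\,\Gamma_{jj}(\Pi_j)+o(1)
$$
almost surely. Under (7) the last sum equals $P$. This completes the proof of the theorem. ∎

## 4. Why (N) and the conjugates belong in the statement

This section is not needed for the proof. Write $a\asymp b$ if each side is at most a constant times the other.

**The meaning of (N).** For $A\succeq0$,
$$
\Gamma_{jj}(A)\asymp\frac1M\sum_k\tau(A\Theta_k).\tag{15}
$$
To see this, note that for $i=j$ the system for $\gamma_k=\Gamma_{jj}(\Theta_k)$ has the form $\gamma=b+J\gamma$, where $b$ and $J$ have nonnegative entries and those of $b$ are bounded. So $\gamma$ is real, and its entries are bounded by Lemma 2. Its negative part satisfies (13) with $\varepsilon=0$, so $\gamma\ge0$.

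Put $R=T_j^{-1}-\alpha_jI$. Equation (4) now gives $\Gamma_{jj}(A)\asymp\tau(AT_jRT_j)$. The matrix $T_jRT_j=R(R+\alpha_jI)^{-2}$ lies between two fixed positive multiples of $R$, which proves (15).

So the first half of (N) says that the normalized total channel gain $M^{-1}\sum_k\tau(\Theta_k)$ stays away from zero. Under the power constraint (7), all of (N) holds automatically if each transmitter's gain $M^{-1}\sum_k\tau(\Pi_j\Theta_k)$ stays away from zero.

In the following examples $K=M$, the vectors are circular Gaussian, and all regularizers equal $\alpha$. The estimates are perfect unless stated otherwise. Each example satisfies (7) and both assumptions of [1].

**The first half of (N) cannot be dropped.** Take $n=1$, $\mu_1=1$, $\Theta_1=uu^*$ for a unit vector $u$, and $\Theta_k=0$ for $k>1$. Then $h_1=\xi u$ with $\xi$ a standard complex Gaussian. All power goes to user 1, so $\mathrm{SINR}_1=P|\xi|^2$. This has no deterministic equivalent.

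**The second half cannot be dropped.** Take $n=2$, $\Theta_1=uu^*$ with $u$ a unit vector in the range of $\Pi_2$, and $\Theta_k=\Pi_1$ for $k>1$. Choose the $\mu_j$ so that both terms of (7) equal $\frac12$. By (15), $\Gamma_{jj}(I)\asymp1$ and $\Gamma_{22}(\Pi_2)\asymp M^{-2}$, so $g_2\asymp M$.

User 1 has channel $\xi u$ and receives no interference. Since $\hat g_2/g_2\to1$ almost surely,
$$
\mathrm{SINR}_1=\Big(\frac{\hat g_2\,|\xi|^2}{M\alpha+|\xi|^2}\Big)^2=c_M|\xi|^4(1+o(1))
$$
with deterministic $c_M\asymp1$. Again there is no deterministic equivalent.

**The number $\Phi_{j,k}$ need not be real.** Take $n=2$, $\mu_1=\mu_2=1$, and
$$
\Theta_1=\begin{pmatrix}1&\mathrm i\\-\mathrm i&1\end{pmatrix}\otimes I_{M/2},\qquad
\Theta_k=\begin{pmatrix}1&1\\1&1\end{pmatrix}\otimes I_{M/2}\quad(k>1).
$$
With $t=M^{-1}\sum_{k>1}(1+m_k^1)^{-1}\asymp1$, inverting a $2\times2$ matrix gives
$$
\Phi_{1,1}=\frac{\alpha+t+\mathrm it}{2\alpha(\alpha+2t)}+O(1/M).
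$$
Set $\sigma_1^{(2)}=1$, so that $s_2=0$ for user 1. The numerator printed in [1] is then $(g_1s_1)^2$, which stays away from the real axis. The correct equivalent of the signal power is $|g_1s_1|^2$, as in (5).
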